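\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Acc}{Acc}

\begin{document}

\title[Averaged Preimage Counts]{Averaged Preimage Counts and the Infimum of
Lipschitz Constants of an Interval Map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Why should counting preimages tell us how small a Lipschitz constant can be made
by a change of coordinates? Bobok and Roth proved that for a mixing, countably
Markov interval map, the infimum of Lipschitz constants over the conjugacy class
equals the growth rate of the number of iterated preimages of a point, and also
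the exponential of the reverse Salama entropy. We give a short proof from first
principles. The conjugacy is written down in one formula, as the distribution
function of an averaged count of preimages. The argument needs only
transitivity, and it also determines the infimum for an arbitrary continuous
interval map.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Several classical theorems replace a continuous map $f:[0,1]\to[0,1]$ by a model
whose slope is controlled by the topological entropy $h(f)$. For piecewise
monotone $f$ with $h(f)>0$, a model with slope $\pm\exp h(f)$ is obtained
\begin{itemize}
\item by a conjugacy, if $f$ is transitive (Parry~\cite{P}),
\item by a monotone semiconjugacy, in general (Milnor and Thurston~\cite{MT}).
\end{itemize}
To study the analogous question for wider classes of maps, Bobok and
Roth~\cite{BR} introduced the invariant
\begin{equation*}
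\Lambda(f)=\inf\{\lambda>0:\ f\text{ is conjugate to a $\lambda$-Lipschitz map
of }[0,1]\},
\end{equation*}
where $\inf\emptyset=\infty$. Their main theorem~\cite[Theorem~4.17]{BR} concerns
a mixing map with a countable Markov partition set $P$ and associated Markov
chain $\Sigma$. It states that
\begin{equation}\label{main}
\log\Lambda(f)=h_{RevSal}(\Sigma)=\limsup_{n\to\infty}\frac1n\log\#f^{-n}(x)
\end{equation}
whenever $x$ is not an accumulation point of $P$. Here $h_{RevSal}$ is the
reverse Salama entropy, recalled in Section~\ref{sec:markov}.

The only earlier proof known to us is the original one, which has two long
stages. The first relates $h_{RevSal}$ to summable subeigenvectors of the
transition matrix, using Gurevich entropy, first entrance paths and results of
Pruitt~\cite{Pr}. The second turns a subeigenvector into a conjugacy. That map is
defined on a dense set through successive refinements of the partition, and its
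continuity is proved by a case analysis of itineraries. Barto\v{s}, Bobok, Pyrih,
Roth and Vejnar~\cite{BBPRV} follow the same construction on tame graphs.

We dispense with both stages. Given a partition interval $J$ and
$\lambda>\exp h_{RevSal}(\Sigma)$, our conjugacy is, up to a constant factor,
\begin{equation}\label{formula}
\phi(x)=\int_J\ \sum_{n=0}^\infty\lambda^{-n}\,
\#\bigl([0,x]\cap f^{-n}(y)\bigr)\,dy .
\end{equation}
It is continuous simply because the orbit of a point has measure zero
(Theorem~\ref{th:construct}). The opposite inequality comes from adding up the
lengths of disjoint intervals. This proves~\eqref{main}, with transitivity in
place of mixing (Theorem~\ref{th:main}). The proof ends in
Section~\ref{subsec:inf} and quotes nothing beyond dominated convergence. As
by-products we get a short proof of the equality $\Lambda(f)=\exp h(f)$ for
locally eventually onto Markov maps (Corollary~\ref{cor:leo}) and a formula for
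$\Lambda(f)$ valid for every continuous interval map (Theorem~\ref{th:general}).

The closest precedent for~\eqref{formula} is in~\cite{BR} itself. There,
piecewise monotone and smooth maps are handled separately by the series
$\sum\lambda^{-n}\Var f^n|_{[0,x]}$, and~\eqref{formula} is that series with
only the variation over $J$ counted. The increments of $\phi$ across the
partition intervals form, up to scale, the subeigenvector of Pruitt used
in~\cite{BR}. Weighted sums of point masses along orbits are also familiar from
the construction of conformal measures by Patterson~\cite{Pa} and by Denker and
Urba\'nski~\cite{DU}. What we add is the averaging over a freely chosen nonatomic
measure, which produces the conjugacy directly.

\section{Preliminary observations}\label{sec:prelim}

Throughout, $f:[0,1]\to[0,1]$ is continuous and $|E|$ is the length of an
interval $E$. An interval is \emph{nondegenerate} if $|E|>0$. For $n\geq0$ and
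$\lambda>0$ put
\begin{equation*}
N_n(y)=\#f^{-n}(y),\qquad S_\lambda(y)=\sum_{n=0}^\infty\lambda^{-n}N_n(y).
\end{equation*}
All counts and sums may take the value $\infty$, and $N_n(y)=0$ for
$y\notin[0,1]$.

For any interval $E$, the function $y\mapsto\#(E\cap f^{-n}(y))$ is Borel.
Indeed, it is at least $k$ exactly on the union of the sets
$\bigcap_{i=1}^k f^n(E\cap R_i)$, where $R_1,\dots,R_k$ range over pairwise
disjoint intervals with rational endpoints. This is a countable union of
intervals.

We call $f$ \emph{transitive} if for all nonempty open $U,V$ there is $n\geq1$
with $f^n(U)\cap V\neq\emptyset$. Every topologically mixing map is transitive.
The following facts are standard.

\begin{lemma}\label{lem:trans}
Let $f$ be transitive and let $E$ be a nondegenerate interval. Then
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item\label{it:cof} $\bigcup_{n\geq0}f^n(E)$ omits only finitely many points of
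$[0,1]$,
\item\label{it:nondeg} $f^n(E)$ is nondegenerate for every $n$, and
\item\label{it:mono} $N_n\leq N_{n+1}$ for every $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Choose $k\geq1$ with $f^k(E)\cap E\neq\emptyset$. Then $f^n(E)$ meets
$f^{n+k}(E)$ for all $n$, so $\bigcup_n f^n(E)$ is a union of $k$ intervals. It is
dense, hence cofinite.

(ii) It suffices to treat $n=1$ and $|E|<1$. If $f(E)$ were a point, then
$\bigcup_nf^n(E)\setminus E$ would be countable, contrary to (i).

(iii) The image of $f$ is compact and dense, so $f$ is onto. Hence it maps
$f^{-n-1}(y)$ onto $f^{-n}(y)$.
\end{proof}

\section{When a weighted count of preimages is integrable}\label{sec:construct}

This section constructs the conjugacy. No Markov structure is involved.

\begin{theorem}\label{th:construct}
Let $\lambda>0$. Suppose that $m$ is a nonatomic Borel measure on $[0,1]$ such
that
\begin{enumerate}[label=\textnormal{(\alph*)}]
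\item\label{it:a} $\int S_\lambda\,dm<\infty$, and
\item\label{it:b} every nondegenerate interval $E$ has $m(f^n(E))>0$ for some
$n\geq0$.
\end{enumerate}
Then $f$ is conjugate to a $\lambda$-Lipschitz map.
\end{theorem}

The idea is to give each $n$th preimage of a point $y$ the mass $\lambda^{-n}$.
The resulting measure is expanded by $f$ by a factor of at most $\lambda$, but it
consists of atoms and so cannot serve as a length. Averaging over $y$ removes
the atoms and keeps the expansion bound.

\begin{proof}
For an interval $E\subset[0,1]$, possibly degenerate, define
\begin{equation*}
\mu_y(E)=\sum_{n=0}^\infty\lambda^{-n}\,\#\bigl(E\cap f^{-n}(y)\bigr),
\qquad \mu(E)=\int\mu_y(E)\,dm(y).
\end{equation*}
Then $\mu$ is additive, and it is finite by~\ref{it:a} because
$\mu_y(E)\leq S_\lambda(y)$. It has three further properties.
\begin{enumerate}[label=(\arabic*)]
\item\label{it:1} $\mu(\{x\})=0$ for every $x$. Indeed, $\mu_y(\{x\})=0$ unless
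$y$ lies in the forward orbit of $x$, which is countable and hence $m$-null.
\item\label{it:2} $\mu(E)>0$ for nondegenerate $E$. This follows
from~\ref{it:b}, since $\mu(E)\geq\lambda^{-n}m(f^n(E))$ for all $n$.
\item\label{it:3} $\mu(f(E))\leq\lambda\mu(E)$. Indeed, $f$ maps
$E\cap f^{-n-1}(y)$ onto $f(E)\cap f^{-n}(y)$, so
\begin{equation*}
\mu_y(f(E))\leq\sum_{n=0}^\infty\lambda^{-n}\,
\#\bigl(E\cap f^{-n-1}(y)\bigr)\leq\lambda\mu_y(E).
\end{equation*}
\end{enumerate}
Put $\phi(x)=\mu([0,x])$. By~\ref{it:1}, $\phi(0)=0$ and
$\phi(b)-\phi(a)=\mu([a,b])$ for $a\leq b$. By~\ref{it:2}, $\phi$ is strictly
increasing. If intervals $E_k$ decrease to $\{x\}$, then dominated convergence
gives $\mu(E_k)\to\mu(\{x\})=0$, so $\phi$ is continuous. Thus
$\psi=\phi/\phi(1)$ is a homeomorphism of $[0,1]$. For $a<b$ the interval
$f([a,b])$ contains $f(a)$ and $f(b)$, so~\ref{it:3} gives
\begin{equation*}
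|\phi(f(b))-\phi(f(a))|\leq\mu(f([a,b]))\leq\lambda\bigl(\phi(b)-\phi(a)\bigr).
\end{equation*}
This says that $\psi\circ f\circ\psi^{-1}$ is $\lambda$-Lipschitz.
\end{proof}

\section{Transitive Maps with a Countable Markov Partition}\label{sec:markov}

In this section $f$ is transitive and has a \emph{partition set} $P$. This means
that $P$ is closed and at most countable, $0,1\in P$, $f(P)\subset P$, and $f$ is
monotone on each component of $[0,1]\setminus P$. The components are the
\emph{partition intervals}. We write $\Acc P$ for the set of accumulation points
of $P$.

\subsection{Paths and Preimages}\label{subsec:paths}

Draw an arrow $I\to J$ between partition intervals when $f(I)\supset J$. The
associated topological Markov chain $\Sigma$ is the shift on the infinite paths
of this graph.

\begin{definition}[\cite{BR}]
Let $p_n(J)$ be the number of paths $I_0\to I_1\to\cdots\to I_n$ with $I_n=J$.
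The \emph{reverse Salama entropy} of $\Sigma$ is
\begin{equation*}
h_{RevSal}(\Sigma)=\limsup_{n\to\infty}\frac1n\log p_n(J).
\end{equation*}
\end{definition}

Independence of $J$ will come out of the proof of Theorem~\ref{th:main}. The next
two lemmas compare paths with preimages. Their conclusions also appear
in~\cite[Lemma~4.2 and proof of Theorem~4.9]{BR}.

\begin{lemma}\label{lem:branches}
For each partition interval $J$, the set $f^{-n}(J)$ is a disjoint union of
$p_n(J)$ open intervals, each mapped by $f^n$ homeomorphically onto $J$. In
particular, $N_n(y)=p_n(J)$ for all $y\in J$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trans}\ref{it:nondeg}, $f$ is strictly monotone on each
partition interval $I$. So it maps $I$ homeomorphically onto an open interval with
endpoints in $P$, and $f(I)$ contains every partition interval that it meets.

Given a path $I_0\to\cdots\to I_n=J$, pull $J$ back by
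$f|_{I_{n-1}},\dots,f|_{I_0}$ in turn. The result,
$\{z: f^i(z)\in I_i\text{ for }0\leq i\leq n\}$, is an open interval mapped by
$f^n$ homeomorphically onto $J$. Different paths give disjoint intervals.
Finally, if $f^n(z)\in J$, then none of $z,f(z),\dots,f^n(z)$ lies in the forward
invariant set $P$, and the partition intervals containing these points form a
path.
\end{proof}

\begin{lemma}\label{lem:ends}
Let $x$ be an isolated point of $P$, and let $J,K$ be the partition intervals
adjacent to it, with $J=K$ if $x\in\{0,1\}$. Then
\begin{equation*}
\tfrac12\,p_n(J)\leq N_n(x)\leq p_n(J)+p_n(K).
\end{equation*}
\end{lemma}

\begin{proof}
Each interval of Lemma~\ref{lem:branches} has an endpoint in $f^{-n}(x)$, and at
most two of them share an endpoint. This gives the first inequality.

For the second, take any $k$ distinct points of $f^{-n}(x)$ and enclose them in
disjoint nondegenerate intervals. The images of these intervals under $f^n$ are
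nondegenerate and contain $x$. So for small $\epsilon>0$ each image contains
$x-\epsilon$ or $x+\epsilon$, and
$k\leq N_n(x-\epsilon)+N_n(x+\epsilon)\leq p_n(J)+p_n(K)$.
\end{proof}

\subsection{The Infimum of Lipschitz Constants}\label{subsec:inf}

We can now prove the theorem of Bobok and Roth.

\begin{theorem}\label{th:main}
Let $f$ be transitive (for instance, topologically mixing), with partition set
$P$ and associated topological Markov chain $\Sigma$. Then for every
$x\in[0,1]\setminus\Acc P$,
\begin{equation*}
\log\Lambda(f)=h_{RevSal}(\Sigma)=\limsup_{n\to\infty}\frac1n\log\#f^{-n}(x).
\end{equation*}
The common value may be infinite.
\end{theorem}

\begin{proof}
Fix any partition interval $J$ and let $r=\limsup_n p_n(J)^{1/n}$.

Suppose that $g=\psi\circ f\circ\psi^{-1}$ is $\lambda$-Lipschitz. If $U$ is one
of the intervals of Lemma~\ref{lem:branches}, then $g^n(\psi(U))=\psi(J)$, so
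$|\psi(J)|\leq\lambda^n|\psi(U)|$. The intervals $\psi(U)$ are disjoint subsets
of $[0,1]$, and summing gives
\begin{equation*}
p_n(J)\,|\psi(J)|\leq\lambda^n .
\end{equation*}
Hence $r\leq\Lambda(f)$.

Conversely, let $r<\lambda<\infty$. By Lemma~\ref{lem:branches} and
Lemma~\ref{lem:trans}\ref{it:mono} the sequence $p_n(J)$ is nondecreasing, so all
its terms are finite. Therefore on $J$ the function $S_\lambda$ equals the finite
constant $\sum_n\lambda^{-n}p_n(J)$. Let $m$ be Lebesgue measure restricted to
$J$. It satisfies condition~\ref{it:a} of Theorem~\ref{th:construct}, and it
satisfies~\ref{it:b} by Lemma~\ref{lem:trans}\ref{it:cof}. Hence
$\Lambda(f)\leq\lambda$, and so $\Lambda(f)\leq r$.

Thus $\limsup_n p_n(J)^{1/n}=\Lambda(f)$ for every $J$, which is the first
equality. The second follows from Lemma~\ref{lem:branches} if $x\notin P$, and
from Lemma~\ref{lem:ends} if $x$ is isolated in $P$.
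\end{proof}

The map $f$ is \emph{locally eventually onto} if every nonempty open set is mapped
onto $[0,1]$ by some iterate. For such maps we recover~\cite[Theorem~4.15]{BR}
without using Gurevich entropy.

\begin{corollary}\label{cor:leo}
If $f$ has a partition set and is locally eventually onto, then
$\Lambda(f)=\exp h(f)$.
\end{corollary}

\begin{proof}
We use two standard facts. A $\lambda$-Lipschitz interval map with $\lambda\geq1$
has entropy at most $\log\lambda$, see~\cite{KH}. If $s$ disjoint compact
intervals are each mapped by $f^j$ onto $[0,1]$, then $\log s\leq j\,h(f)$,
see~\cite{ALM}.

Since $f$ is onto, $\Lambda(f)\geq1$, and the first fact gives
$h(f)\leq\log\Lambda(f)$. Now choose a partition interval $J$ and $k$ with
$f^k(J)=[0,1]$. Each interval of Lemma~\ref{lem:branches} contains a compact
interval mapped by $f^{n+k}$ onto $[0,1]$. So $\log p_n(J)\leq(n+k)h(f)$, and
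Theorem~\ref{th:main} gives $\log\Lambda(f)\leq h(f)$.
\end{proof}

\section{Maps without a Markov Partition}\label{sec:general}

The Markov partition served to supply a measure $m$ for
Theorem~\ref{th:construct}. In this section we find $m$ without it. We use two
classical results.
\begin{itemize}
\item Banach's indicatrix theorem~\cite{Ba}: for a continuous real function $g$ on
a compact interval, $\int\#g^{-1}(t)\,dt$ equals the total variation $\Var g$.
\item Every uncountable Borel subset of $[0,1]$ contains a Cantor
set~\cite[Theorem~13.6]{K}, and hence carries a nonatomic Borel probability
measure.
\end{itemize}

\begin{theorem}\label{th:general}
Let $f$ be any continuous interval map and let
$D_\lambda=\{y\in[0,1]:S_\lambda(y)<\infty\}$. Then
\begin{equation*}
\Lambda(f)=\inf\{\lambda>0:\ D_\lambda\cap E\text{ is uncountable for every
nondegenerate interval }E\}.
\end{equation*}
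If $f$ is transitive, then
$\Lambda(f)=\inf\{\lambda>0: D_\lambda\text{ is uncountable}\}$.
\end{theorem}

\begin{proof}
If $g=\psi\circ f\circ\psi^{-1}$ is $L$-Lipschitz and $\lambda>L$, then
\begin{equation*}
\int_0^1S_\lambda(\psi^{-1}(t))\,dt=\sum_{n=0}^\infty\lambda^{-n}\Var g^n
\leq\sum_{n=0}^\infty(L/\lambda)^n<\infty .
\end{equation*}
So $\psi(D_\lambda)$ has full Lebesgue measure, and $D_\lambda$ is uncountable in
every nondegenerate interval. Thus both infima are at most $\Lambda(f)$.

Conversely, suppose that the Borel set $D_\lambda$ is uncountable in every
nondegenerate interval. Enumerate the nondegenerate subintervals of $[0,1]$ with
rational endpoints as $R_1,R_2,\dots$, and choose nonatomic probability measures
$m_k$ carried by $D_\lambda\cap R_k$. Since $1\leq S_\lambda<\infty$ on
$D_\lambda$, the measure $dm=S_\lambda^{-1}\sum_k2^{-k}dm_k$
satisfies~\ref{it:a}, and it satisfies~\ref{it:b} with $n=0$.
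Theorem~\ref{th:construct} gives $\Lambda(f)\leq\lambda$.

If $f$ is transitive and $D_\lambda$ is merely uncountable, take
$dm=S_\lambda^{-1}dm_0$ for one nonatomic probability measure $m_0$ carried by
$D_\lambda$. Then~\ref{it:a} is clear and~\ref{it:b} follows from
Lemma~\ref{lem:trans}\ref{it:cof}.
\end{proof}

\begin{remark}
If $m$ is Lebesgue measure on $[0,1]$, Banach's theorem turns the function $\phi$
of Theorem~\ref{th:construct} into $\sum\lambda^{-n}\Var f^n|_{[0,x]}$. So
$\Lambda(f)\leq\limsup_n(\Var f^n)^{1/n}$ whenever every iterate has bounded
variation. This is the estimate from which Bobok and Roth deduce their results on
piecewise monotone and $C^\infty$ maps~\cite[Section~3]{BR}. One construction
therefore covers both halves of their paper.
\end{remark}

\begin{example}
Suppose that every point outside a countable set $C$ has exactly $k$ preimages,
where $1\leq k<\infty$. Then $N_n(y)=k^n$ for all $y$ outside the countable set
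$\bigcup_{j\geq0}f^j(C)$. So $D_\lambda$ is cocountable for $\lambda>k$ and
countable for $\lambda\leq k$, and Theorem~\ref{th:general} gives $\Lambda(f)=k$.
Neither transitivity nor a Markov partition is needed.

The mixing Markov map of~\cite[Example~4.19]{BR} is of this kind, with $k=5$,
while its entropy is computed there to be $\log(2+2\sqrt2)<\log5$. Each endpoint
of $[0,1]$ is its own only preimage under that map, so the points of $\Acc P$
must indeed be excluded in Theorem~\ref{th:main}.
\end{example}

\end{document}
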